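\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The tail of the covering number in Dvoretzky's random covering problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Convex sets of decreasing volumes $v_n$ are dropped independently and uniformly on the
$d$-dimensional torus until it is covered. The known criteria decide whether the number $T$ of sets
needed is finite. We find the asymptotic behaviour of $\pr(T>N)$, including the constant, and the
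limiting law of the volume left uncovered, in every dimension. The method is to look at the uncovered
set from one of its points and to weight by its inverse volume, as is done with the tail process in
extreme value theory. When no scale dominates, in particular at the threshold $nv_n\to1$, the
probability of not covering is asymptotically twice the second moment lower bound and the uncovered
volume is asymptotically exponential. Above the threshold, the constant is an extremal index. For
discs of areas $1/(n+\mu)$ we obtain $\pr(T>N)\sim 2e\mu/\log N$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies how long it takes to cover a torus with shrinking random sets, using a change of
measure from the extreme value theory of stationary processes. We recall the covering problem first,
and then the change of measure.

Let $g_1,g_2,\dots$ be open convex sets with decreasing volumes $v_n$, and let
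$\omega_1,\omega_2,\dots$ be independent uniform points of $\T=\R^d/\mathbb{Z}^d$. Let $U_N$ be the
set of points which belong to none of the sets $g_n+\omega_n$, $n\le N$. The covering number is
$T=\inf\{N:U_N=\emptyset\}$. Dvoretzky \cite{dvoretzky} asked when the circle is almost surely
covered. Billard \cite{billard} obtained a necessary condition by a second moment argument, and Shepp
\cite{shepp} showed that the exact criterion is $\sum n^{-2}\exp(v_1+\dots+v_n)=\infty$. Kahane
\cite{kahane} settled the case of compact subsets of the circle and, for $d\ge2$, that of homothetic
simplices. The case of balls remained open until the recent work of Zhou \cite{zhou}, who gives an
exact criterion in every dimension. On the line, Anttila and Myllyoja \cite{anttila} have treated
arbitrary laws for the centres.

These results say whether $T$ is finite. Much less is known about its size. Janson \cite{janson}
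proved a Gumbel limit theorem in all dimensions for small sets with a common size distribution, a
regime with only one scale. When many scales are present, the estimates we know of are
one-dimensional. Poisson intervals leave a regenerative set uncovered \cite{ffs}, so that renewal
theory applies. Calka and Tykesson \cite{calka} found the order of magnitude of the analogous
probability for visibility in the hyperbolic plane, which is a covering problem on a circle. For
$d\ge2$, Broman, Jonasson and Tykesson \cite{broman} proved that scale invariant Poisson balls cover
at the critical intensity. To our knowledge, no asymptotic equivalent of $\pr(T>N)$ was known for
$d\geq2$. We obtain one for homothetic convex sets whenever $T$ is almost surely finite and $nv_n$
has a limit, finite or not, and also for a large class of irregular sequences of sizes and shapes.

The link with extremes is the following. If $X(x)$ is the index of the first set which covers $x$,
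then $X$ is a stationary random field, $T$ is its maximum and $U_N$ is its exceedance set above the
level $N$. For a regularly varying process in continuous time, Soulier \cite{soulier} expressed the
candidate extremal index as $\vartheta=\E[1/\mathcal{E}(Y)]$. Here $Y$ is the tail process, which
describes the path given an exceedance at the origin, and $\mathcal{E}(Y)$ is the time it spends above
the level. He also showed that weighting by $1/\mathcal{E}(Y)$ gives the law of a cluster of
exceedances. A heuristic form of this idea is the harmonic mean formula of Aldous \cite{aldous}. We
use it with the uncovered volume in the role of $\mathcal{E}$. The covering threshold corresponds to
$\vartheta=0$, a case which the point process limit theorems of \cite{soulier} exclude, and it
requires a different normalisation.

Section~\ref{sec:palm} contains the change of measure and an a priori bound. Let
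$p_N=\prod_{n\le N}(1-v_n)$ and $I_N=\E[|U_N|^2]/p_N^2$, an explicit integral. The second moment
method gives $\pr(T>N)\ge1/I_N$.

Our main result is Theorem~\ref{thm:main}, in Section~\ref{sec:universal}. It states that if no
dyadic scale carries a positive fraction of the integral $I_N$, then
\[
  \pr(T>N)\sim \frac{2}{I_N}\;,
\]
and that, given $T>N$, the uncovered volume is asymptotically exponential. The sets need only have
bounded eccentricity and satisfy a mild bound on their volumes. These are the analogues of the
theorems of Kolmogorov and Yaglom for critical branching processes; see \cite{kersting} for varying
environments. The uncovered set has no branching property, since one set affects many places at once.

Section~\ref{sec:homothetic} deals with homothetic sets such that $nv_n\to c$. For $c=1$,
Theorem~\ref{thm:critical} gives the equivalent in closed form. For $1<c\le\infty$,
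Theorem~\ref{thm:super} shows that the constant is $\E[1/|Y|]$ for an explicit random set $Y$.
Section~\ref{sec:examples} gives examples, including the whole critical window for
$v_n=c/(n+\mu)$. We do not treat sets of unbounded eccentricity, nor irregular sequences for which a
few scales dominate.

Several other ideas in the proofs come from earlier work. The estimate for percolation on a tree is
due to Lyons \cite{lyons}, and its proof through the first surviving leaf follows \cite{bpp}. We
reduce to it by a replacement argument of Lindeberg's type. Computing moments by summing over ranked
binary trees is standard for branching processes. Van der Hofstad and Holmes \cite{hofstad} combined
moment asymptotics with a crude survival bound to get a sharp one for high-dimensional lattice models,
and we follow that plan. Counting the corners of the uncovered set, as in Appendix~\ref{app:holes}, is
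Janson's method \cite{janson}.

\subsection*{Notation}
We identify $\T$ with $[-1/2,1/2)^d$. For $x\in\T$, $|x|$ is the distance from $x$ to $0$. For a set
$A$, $|A|$ is its Lebesgue measure, and $B(x,t)$ is the open ball. The unit sphere is $\mathbb{S}$,
with surface measure $\rmd\theta$. The surface area measure of a bounded convex set $G$ is $\sigma_G$,
the image on $\mathbb{S}$ of the surface measure of $\partial G$ under the outer normal. The letter
$C$ stands for positive constants which may change from line to line. In Sections~\ref{sec:palm}
and~\ref{sec:universal} they depend only on $d$, on the parameters $\beta$ and $M$ of
Definition~\ref{def:family}, and on the order of the moment considered. In
Section~\ref{sec:homothetic} they may also depend on the fixed data, but never on $N$.

\section{The uncovered set seen from one of its points}
\label{sec:palm}

We fix $\beta\in(0,1/2]$ and $M>0$.

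\begin{definition}
\label{def:family}
A family is a finite sequence $(g_1,\dots,g_N)$ of open convex subsets of $\R^d$ with diameters
$1/4\ge r_1\ge\dots\ge r_N>0$, such that $g_n$ contains a ball of radius $\beta r_n$. It is moderate
if the volumes $v_n=|g_n|$ satisfy $v_n\le Mn^{-2/3}$.
\end{definition}

Note that $v_n\le r_n^d\le1/4$ and that a subfamily of a moderate family is moderate. Given a family,
let $A_n$ be the projection of $g_n+\omega_n$ on $\T$ and put
\[
  U=\T\setminus\bigcup_{n\le N}A_n\;,\qquad p=\prod_{n\le N}(1-v_n)\;,\qquad Q=\frac{|U|}{p}\;.
\]
For a finite set $F$, let $u_n(F)=\pr(A_n\cap F\neq\emptyset)$, so that
$\pr(F\subset U)=\prod_n(1-u_n(F))$. Let $\xi_n(x)=\pr(\{0,x\}\subset A_n)=2v_n-u_n(\{0,x\})$. The
two-point function and its integral are
\begin{equation}
\label{eq:k}
  k(x)=\frac{\pr(\{0,x\}\subset U)}{p^2}=\prod_{n\le N}\frac{1-2v_n+\xi_n(x)}{(1-v_n)^2}\;,\qquad
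  I=\int_\T k(x)\,\rmd x=\E[Q^2]\;.
\end{equation}
We write $\pr^0$ for the conditional probability given $0\in U$. Under $\pr^0$, the set $U$ plays the
role of the tail process, and the next lemma is the change of measure of \cite{soulier} in this setting.

\begin{lemma}
\label{lem:tilt}
For measurable $f\ge0$, $\E^0[f(Q)]=\E[Qf(Q)]$. In particular $\pr^0(Q>0)=1$ and, for $z\ge0$,
\begin{equation}
\label{eq:tilt}
  \pr(Q>z)=\E^0\big[Q^{-1}\ind{Q>z}\big]\;.
\end{equation}
\end{lemma}

\begin{proof}
The law of $U$ and the value of $Q$ are invariant under translations. Hence
$\E[Qf(Q)]=p^{-1}\int_\T\E[\ind{x\in U}f(Q)]\,\rmd x=\E^0[f(Q)]$.
\end{proof}

Since $\E^0[Q]=I$, Jensen's inequality gives $\pr(U\ne\emptyset)\ge1/I$. To get an equivalent, we
must find the limiting law of $Q$ under $\pr^0$ and show that very small uncovered sets contribute
little.

\subsection{The two-point function}

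Put $b=d/\beta\geq2$.

\begin{lemma}
\label{lem:geometry}
Let $x\in\T$, $t>0$, and let $D\subset\T$ be the projection of a set of diameter at most $t$. Then
\begin{gather}
  \xi_n(x)\le v_n(1-|x|/r_n)_+\;,\qquad \pr(D\subset A_n)\ge v_n(1-bt/r_n)_+\;,\label{eq:geo1}\\
  \pr(A_n\cap B(x,t)\ne\emptyset)\le v_n\big(1+t/(\beta r_n)\big)^d\;.\label{eq:geo2}
\end{gather}
The surface area of $g_n$ is at most $bv_n/r_n$.
\end{lemma}

\begin{proof}
A chord of $g_n$ parallel to $x$ has length $l\le r_n$, and overlaps its translate by $x$ on a length
$(l-|x|)_+\le l(1-|x|/r_n)_+$. Integrating over the chords gives the first bound. Now assume that
$B(0,\beta r_n)\subset g_n$ and put $\lambda=t/(\beta r_n)$. By convexity,
$g_n+B(0,t)\subset(1+\lambda)g_n$. This gives \eqref{eq:geo2} and, as $t\to0$, the bound on the
surface area. If $\lambda<1$, then $(1-\lambda)g_n+\overline{B}(0,t)\subset g_n$. So $D\subset A_n$ as
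soon as a given point of $D$ lies in $(1-\lambda)g_n+\omega_n$, which has probability
$(1-\lambda)^dv_n\ge(1-d\lambda)v_n$.
\end{proof}

Two consequences of \eqref{eq:geo1} will be used repeatedly:
\begin{equation}
\label{eq:geo3}
  v_n-\xi_n(x)\le bv_n|x|/r_n\;,\qquad \pr(D\not\subset A_n)\le(1-v_n)e^{2btv_n/r_n}\;.
\end{equation}
For $s\ge0$, define
\[
  \kappa(s)=\exp\sum_n v_n(1-s/r_n)_+\;,\qquad S(s)=\sum_{n:\,r_n>s}\frac{v_n}{r_n}\;.
\]
Both functions are non-increasing, and $S$ is the right derivative of $-\log\kappa$. The largest
fraction of $I$ carried by one scale is
\begin{equation}
\label{eq:eps}
  \eps=\sup_{s>0}\ \frac1I\int_{s<|x|\le2s}k(x)\,\rmd x\;.
\end{equation}

\begin{lemma}
\label{lem:kernel}
For a moderate family, $x\in\T$, $0<a\le1$ and $0<s\le\sqrt d$,
\[
  C^{-1}\kappa(b|x|)\le k(x)\le C\kappa(|x|)\;,\qquad
  \int_\T\kappa(a|y|)\,\rmd y\le Ca^{-d}I\;,\qquad s^d\kappa(s)\le C\eps I\;.
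\]
\end{lemma}

\begin{proof}
By \eqref{eq:k}, $\log k(x)=\sum\xi_n(x)+O(\sum v_n^2)$, and the bounds on $k$ follow from
\eqref{eq:geo1}. The change of variable $y=bx/a$ gives the second claim. For the third, put
$s'=s/(b\sqrt d)\le1/2$ and note that $k\ge C^{-1}\kappa(s)$ on the annulus $s'/2<|x|\le s'$.
\end{proof}

\subsection{Anchoring at the first uncovered cube}

The next lemma yields a sufficient condition for covering of the kind found in
\cite{shepp,kahane,zhou}. Its constant is not sharp, and we need it only as a tool. Dyadic cubes are
taken half-open.

\begin{lemma}
\label{lem:cube}
For a moderate family and a dyadic cube $q$ of side $t\le1/2$,
\[
  \pr(U\cap q\ne\emptyset)\le C|q|\Big(\int_{|x|\le t}\kappa(|x|)\,\rmd x\Big)^{-1}\;.
\]
\end{lemma}

\begin{proof}
Write $t=2^{-j}$ and fix $L>j$. The dyadic subcubes of $q$ of side $2^{-i}$, $j\le i\le L$, form a
tree, in which $i$ is the level and the cubes of level $L$ are the leaves. Let $\bar A_n$ be the set
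of leaves contained in $A_n$. If $U$ meets $q$, some leaf belongs to no $\bar A_n$.

Call pieces of $A_n$ the maximal cubes of the tree contained in $A_n$, and let $\pi_n(R)$ be the
probability that $R$ is a piece of $A_n$. Pieces are disjoint, so
\begin{equation}
\label{eq:pieces}
  \sum_{R'\supset R}\pi_n(R')=\pr(R\subset A_n)\le v_n\;.
\end{equation}
Independently for all $n$ and $R$, and independently of the sets $A_n$, select $R$ at stage $n$ with
probability $1-e^{-\pi_n(R)}$. Let $\tilde A_n$ be the set of leaves contained in a cube selected at
stage $n$.

Let $V$ be a non-empty set of leaves and fix $x\in V$. For each cube $R\supset x$ which does not
contain all of $V$, fix a leaf $y_R\in V$ outside $R$. If $V\subset\tilde A_n$, then either a selected
cube contains all of $V$, or there are two distinct selected cubes $R\supset x$ and $R'\supset y_R$.
By \eqref{eq:pieces} and a union bound,
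\[
  \pr(V\subset\tilde A_n)\le\pr(V\subset\bar A_n)+v_n^2\;.
\]
Moreover $\pr(V\not\subset\tilde A_n)\ge e^{-v_n}\ge1/2$. Therefore
$\pr(V\not\subset\bar A_n)\le(1+2v_n^2)\pr(V\not\subset\tilde A_n)$, and this also holds for
$V=\emptyset$. We replace the sets $\bar A_n$ by the sets $\tilde A_n$ one at a time, taking for $V$
the leaves missed by all the other sets. If $\tilde U$ is the set of leaves in no $\tilde A_n$, we get
\begin{equation}
\label{eq:replace}
  \pr(U\cap q\neq\emptyset)\le e^{2\sum v_n^2}\,\pr(\tilde U\ne\emptyset)\;.
\end{equation}

For a cube $R$ of level $i$, the number $w_i=\sum_n\pr(R\subset A_n)$ depends only on $i$. It is
non-decreasing in $i$, and $e^{w_i}\ge\kappa(b\sqrt d\,2^{-i})$ by \eqref{eq:geo1}. By
\eqref{eq:pieces}, $e^{-w_i}$ is the probability that no cube containing $R$ is ever selected. Order
the leaves depth first, and let $\lambda(x)$ be the probability that $x$ is the first leaf of
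$\tilde U$. The total mass of $\lambda$ is $P=\pr(\tilde U\ne\emptyset)$. Let $i(x,y)$ be the level of
the smallest cube containing the leaves $x$ and $y$. If $x\le y$, a cube which contains $y$ and not
$x$ contains only leaves later than $x$. So, given that $x$ is the first leaf of $\tilde U$, we have
$y\in\tilde U$ with probability $e^{-w_L+w_{i(x,y)}}$. Since $\pr(y\in\tilde U)=e^{-w_L}$,
\[
  \sum_{x\le y}\lambda(x)e^{w_{i(x,y)}}=1\;.
\]
Multiply by $\lambda(y)$ and sum over $y$. With the convention $e^{w_{j-1}}=0$, the Cauchy--Schwarz
inequality and a summation by parts give
\begin{align*}
  2P\ge\sum_{x,y}\lambda(x)\lambda(y)e^{w_{i(x,y)}}
  &=\sum_{i=j}^L(e^{w_i}-e^{w_{i-1}})\sum_{R\text{ of level }i}\lambda(R)^2\\
  &\ge P^2\sum_{i=j}^L(e^{w_i}-e^{w_{i-1}})2^{-d(i-j)}\ge\frac{P^2}{2|q|}\sum_{i=j}^L2^{-di}e^{w_i}\;.
\end{align*}
Insert this bound on $P$ in \eqref{eq:replace} and let $L\to\infty$. As $\kappa$ is non-increasing,
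$\sum_{i\ge j}2^{-di}\kappa(b\sqrt d\,2^{-i})\ge C^{-1}\int_{|x|\le t}\kappa(|x|)\,\rmd x$.
\end{proof}

\section{The universal regime}
\label{sec:universal}

In this section we consider a sequence of moderate families, all with the same $\beta$ and $M$.
Limits are taken along this sequence, whose index is omitted. No relation between two families of the
sequence is assumed.

\begin{theorem}
\label{thm:main}
If $\eps\to0$, then
\[
  I\,\pr(U\ne\emptyset)\to2\;,\qquad
  \pr\Big(\frac{2|U|}{pI}>z\ \Big|\ U\ne\emptyset\Big)\to e^{-z}\;,\quad z>0\;.
\]
\end{theorem}

\subsection{The uncovered volume given a vacancy at the origin}

\begin{lemma}
\label{lem:moments}
If $\eps\to0$, then $\E[Q^{m+1}]\sim(m+1)!\,(I/2)^m$ for each $m\ge1$. Consequently, under $\pr^0$,
$2Q/I$ converges in distribution to the law with density $ze^{-z}$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
The second statement follows from the first and Lemma~\ref{lem:tilt}, since the limiting law has
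moments $(m+1)!$ and is determined by them. For $F=\{x_0,\dots,x_m\}$, let
$k(F)=\pr(F\subset U)/p^{m+1}$. Then $\E[Q^{m+1}]=\int_{\T^{m+1}}k(F)\,\rmd x_0\cdots\rmd x_m$.

\paragraph{Step 1: coordinates.}
A history is a way of going from the partition of $\{0,\dots,m\}$ into singletons to the partition
with one block, by merging two blocks at each of $m$ steps. The number of histories is
\begin{equation}
\label{eq:count}
  \prod_{i=2}^{m+1}\binom i2=\frac{(m+1)!\,m!}{2^m}\;.
\end{equation}
Fix a history and represent each block by its smallest label. If the blocks merged at step $j$ have
representatives $i<i'$, put $y_j=x_{i'}-x_i$. The pairs $\{i,i'\}$ form a spanning tree, so the map
$(x_0,\dots,x_m)\mapsto(x_0,y_1,\dots,y_m)$ is a measure preserving bijection of $\T^{m+1}$.

Almost every configuration has a history of its own, obtained by merging at each step the two closest
blocks. Let $\ell_j$ be their distance at step $j$. Then $\ell_1<\dots<\ell_m$ and, in the coordinates
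of this history, $\ell_j\le|y_j|\le m\ell_j$. In particular $y=(y_1,\dots,y_m)$ belongs to
\[
  O=\{y\in\T^m:|y_j|\le m|y_{j+1}|\text{ for all }j<m\}\;.
\]

\paragraph{Step 2: an upper bound.}
Fix $n$ and let $j$ be the number of indices $i$ with $\ell_i<r_n$. The set $A_n$ meets at most one of
the $m+1-j$ blocks present after step $j$. If $j\geq1$, one of these blocks contains two points at
distance $\ell_j$, so \eqref{eq:geo1} gives $u_n(F)\ge(m+1-j)v_n+v_n\ell_j/r_n$. If $j=0$, then
$u_n(F)=(m+1)v_n$. In both cases, with $a=m^{-2}$,
\[
  (m+1)v_n-u_n(F)\le\sum_{i\le j}v_n\Big(1-\frac{\ell_i}{mr_n}\Big)
  \le\sum_{i=1}^mv_n\Big(1-\frac{a|y_i|}{r_n}\Big)_+\;.
\]
Since $1-u\le e^{-u}$ and $(1-v_n)^{-1}\le e^{v_n+v_n^2}$, we obtain
\begin{equation}
\label{eq:upper}
  k(F)\le C\prod_{j=1}^m\kappa(a|y_j|)\;.
\end{equation}

\paragraph{Step 3: the scales are separated.}
For $0<\eta\le1/10$, let $G_\eta$ be the set of $y$ with non-zero coordinates such that
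\[
  |y_j|\le\eta|y_{j+1}|\quad(j<m)\;,\qquad|y_m|\le\eta\;,\qquad
  |y_j|\,S(|y_j|/2)\le\eta^{-1/2}\quad(j\le m)\;.
\]
We claim that
\begin{equation}
\label{eq:bad}
  \int_{O\setminus G_\eta}\prod_{j=1}^m\kappa(a|y_j|)\,\rmd y
  \le C\Big(\eps\log(1/\eta)+e^{-a/(4\sqrt\eta)}\Big)I^m\;.
\end{equation}
By Lemma~\ref{lem:kernel}, each factor has integral at most $CI$, and
$\kappa(a|y_j|)\le C\eps I|y_j|^{-d}$. If one of the first two conditions fails, then
$\eta|y_{j+1}|<|y_j|\le m|y_{j+1}|$ for some $j<m$, or $\eta<|y_m|\le\sqrt d$. Integrating first in
$y_j$, or in $y_m$, gives the first term. If the third condition fails at $j$, then
\[
  \log\frac{\kappa(a|y_j|/4)}{\kappa(a|y_j|)}\ge\frac{a|y_j|}4\,S(|y_j|/2)\ge\frac a{4\sqrt\eta}\;.
\]
As $\int\kappa(a|y_j|/4)\,\rmd y_j\le CI$, this gives the second term.

\paragraph{Step 4: factorisation.}
Fix a history and let $y\in G_\eta$. Two points which first belong to the same block after step $i$
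are at distance between $0.8|y_i|$ and $1.2|y_i|$. Hence the chosen history is the history of the
configuration. We show that, for $\eta$ small,
\begin{equation}
\label{eq:factor}
  \Big|\log k(F)-\sum_{i=1}^m\log k(y_i)\Big|\le C\sqrt\eta+C\sum_{n:\,r_n\le\eta}v_n^2\;.
\end{equation}
Fix $n$ and let now $j$ be the number of indices $i$ with $|y_i|<2r_n$. Put
$\delta_n=v_n|y_{j-1}|/r_n$ if $j\ge2$ and $\delta_n=0$ otherwise. Suppose that $j\ge1$. After step
$j-1$, each point is within $\sum_{i<j}|y_i|$ of the representative of its block. Two representatives
differ by $y_j$, and each of the $m-j$ others is at distance at least $r_n$ from every other
representative. By \eqref{eq:geo3},
\begin{gather*}
  u_n(F)=(m-j)v_n+u_n(\{0,y_j\})+O(\delta_n)\;,\\
  u_n(\{0,y_i\})=v_n+O(\delta_n)\quad(i<j)\;,\qquad u_n(\{0,y_i\})=2v_n\quad(i>j)\;.
\end{gather*}
The $n$-th factors contribute to the difference in \eqref{eq:factor} the amount
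\[
  \Delta_n=\log(1-u_n(F))-\sum_{i=1}^m\log\big(1-u_n(\{0,y_i\})\big)+(m-1)\log(1-v_n)\;.
\]
If $j=m$, then $\delta_n\le\eta$ and $u_n(\{0,y_i\})\le1/2$, so the arguments of the logarithms are
bounded away from zero and $\Delta_n=O(\delta_n)$. If $j<m$, then $v_n\le r_n\le\eta$, and expanding
the logarithms gives $\Delta_n=O(\delta_n+v_n^2)$. This includes the case $j=0$, in which
$u_n(F)=(m+1)v_n$ and $u_n(\{0,y_i\})=2v_n$ for all $i$. Finally,
\[
  \sum_n\delta_n\le\sum_{j=2}^m|y_{j-1}|\,S(|y_j|/2)\le m\sqrt\eta\;.
\]
This proves \eqref{eq:factor}. Its right-hand side tends to zero with $\eta$, uniformly over moderate
families, because $v_n\le\min(r_n,Mn^{-2/3})$.

\paragraph{Step 5: conclusion.}
For a fixed history, compare $k(F)$, restricted to the configurations with that history, with
$\ind{|y_1|<\dots<|y_m|}\prod_jk(y_j)$. The integral of the latter is $I^m/m!$. Both functions are
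bounded by $C\ind{y\in O}\prod_j\kappa(a|y_j|)$, by \eqref{eq:upper} and Lemma~\ref{lem:kernel}. Their
ratio on $G_\eta$ is controlled by \eqref{eq:factor}, and their integrals off $G_\eta$ by
\eqref{eq:bad}. Letting $\eps\to0$ and then $\eta\to0$, we see that each history contributes
$(1+o(1))I^m/m!$. It remains to multiply by \eqref{eq:count}.
\end{proof}

\subsection{Small uncovered sets}

Let $Z=2Q/I$. By \eqref{eq:tilt} and Lemma~\ref{lem:moments}, for $z>0$,
\begin{equation}
\label{eq:tail}
  I\,\pr(Z>z)=2\,\E^0\big[Z^{-1}\ind{Z>z}\big]\to2e^{-z}\;.
\end{equation}
Moments do not detect uncovered sets of very small volume. We rule these out by stopping the covering
a little before its end and applying Lemma~\ref{lem:cube} to the remaining sets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of \eqref{eq:tail}, it suffices to prove that $\limsup I\,\pr(U\ne\emptyset)\le2$. Fix
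$\delta\in(0,1/4)$. Define $s$ by $\int_{|x|\le s}k=2\delta I$, and let $t$ be the smallest power of
$2$ such that $\int_{|x|\le t}k\ge\delta I$. Then $\int_{|x|\le t}k\le(\delta+\eps)I$, and $t<s\le1/2$
when $\eps$ is small.

We first check that
\begin{equation}
\label{eq:tS}
  tS(s)\to0\;.
\end{equation}
For $t\le|x|\le s$ we have $\kappa(|x|)\le\kappa(t)e^{-(|x|-t)S(s)}$. If $tS(s)\ge\eta>0$, then
Lemma~\ref{lem:kernel} yields
\[
  (\delta-\eps)I\le\int_{t<|x|\le s}k(x)\,\rmd x\le C_\eta t^d\kappa(t)\le C_\eta\eps I\;,
\]
with constants $C_\eta$ depending also on $\eta$. This is impossible for small $\eps$.

Split the family into the sets with $r_n>s$ and those with $r_n\le s$. The objects attached to these
two subfamilies are marked with one prime and two primes respectively. For $|x|>s$, the factors of
\eqref{eq:k} with $r_n\le s$ are at most $1$. Hence $I'\ge(1-2\delta)I$. Also
$k'(x)\le C\kappa(|x|)\le C\eps I|x|^{-d}$, so $\eps'\le C\eps\to0$. Therefore
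Lemma~\ref{lem:moments} and \eqref{eq:tail} apply to $Z'=2Q'/I'$.

Let $W$ be the union of the dyadic cubes of side $t$ which meet $U'$. Let $x$ be a point and $q$ its
cube. If $x\in W\setminus U'$, then some set of the first subfamily contains $x$ but not $q$, and no
other set of that subfamily contains $q$. By \eqref{eq:geo1}, \eqref{eq:geo3} and \eqref{eq:tS},
\begin{equation}
\label{eq:W}
  \E\big[|W\setminus U'|\big]\le CtS(s)\,e^{CtS(s)}p'=o(p')\;.
\end{equation}
Since $\kappa'\le1/p'$, we have $\kappa''=\kappa/\kappa'\ge p'\kappa$. Lemmas~\ref{lem:kernel}
and~\ref{lem:cube} thus give, for every dyadic cube $q$ of side $t$,
\[
  \pr(U''\cap q\ne\emptyset)\le\frac{C|q|}{p'\delta I}\;.
\]
The sets $U'$ and $U''$ are independent and $U=U'\cap U''$. Summing over the cubes of $W$, then using
\eqref{eq:W} and Lemma~\ref{lem:moments}, we get for $z>0$
\[
  I\,\pr(U\ne\emptyset,\,Z'\le z)\le\frac C{p'\delta}\,\E\big[|W|\ind{Z'\le z}\big]
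  \le\frac C\delta\Big(\E\big[Q'\ind{Z'\le z}\big]+o(1)\Big)\le\frac C\delta\big(z^2+o(1)\big)\;.
\]
Together with \eqref{eq:tail} for $Z'$, this yields
\[
  \limsup I\,\pr(U\ne\emptyset)\le\frac2{1-2\delta}+\frac{Cz^2}\delta\;.
\]
Let $z\to0$ and then $\delta\to0$.
\end{proof}

\section{Homothetic sets}
\label{sec:homothetic}

Let $g$ be a bounded open convex set with $|g|=1$, and let $g_n=v_n^{1/d}g$, where $v_n$ is positive,
non-increasing and tends to zero. We assume that $r_1\le1/4$. An index $N$ marks the objects attached
to the family $(g_1,\dots,g_N)$, so that $\{T>N\}=\{U_N\ne\emptyset\}$.

\subsection{The critical case}

For $z\in g$ and $\theta\in\mathbb{S}$, let $\varrho(z,\theta)=\sup\{t:z+t\theta\in g\}$. Define
\[
  \rho(\theta)=\exp\Big(d\int_g\log\varrho(z,\theta)\,\rmd z\Big)\;,\qquad
  K_g=\frac1d\int_{\mathbb{S}}\rho(\theta)\,\rmd\theta\;,\qquad
  H_N=\sum_{n\le N}\frac1{n^2p_n}\;.
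\]
The constant $K_g$ is the volume of the radial mean body of order zero of $g$, introduced by Gardner
and Zhang \cite{gardner}. Let $\gamma(x)=|g\cap(g+x)|$. Since $\gamma(t\theta)$ is the measure of
$\{z\in g:\varrho(z,\theta)>t\}$,
\begin{equation}
\label{eq:rho}
  \log\rho(\theta)=\int_0^\infty\big(\gamma(u^{1/d}\theta)-\ind{u\le1}\big)\frac{\rmd u}u\;.
\end{equation}
In the next lemma the volumes may vary from one family to another. This will give access to the
critical window.

\begin{lemma}
\label{lem:I}
Consider a sequence of families $(v_n^{1/d}g)_{n\le N}$, with $g$ fixed. Assume that $nv_n$ is
uniformly bounded, that $nv_n\to1$ when both $n$ and the rank of the family tend to infinity, and that
$H_N\to\infty$. Then $I\sim K_gH_N$ and $\eps\to0$.
\end{lemma}

\begin{proof}
Put $a_n=1/(np_n)$ and $a^*=\max_{n\le N}a_n$, so that $H_N=\sum_{n\le N}a_n/n$. Fix a large $L$. When
$n$ and the rank are large, $a_{n'}\ge a_n/2$ for $n/L\le n'\le n$, and then
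$H_N\ge a_n(\log L-1)/2$. For bounded $n$, $a_n$ is bounded. Since $L$ is arbitrary, $a^*=o(H_N)$.

Write $x=\nu^{-1/d}\theta$, so that $\rmd x=d^{-1}\nu^{-2}\,\rmd\nu\,\rmd\theta$. Only indices
$n\le C\nu$ satisfy $r_n>|x|$, and $v_n\le C/n$. By Lemma~\ref{lem:kernel},
\begin{equation}
\label{eq:crude}
  k(x)\le C/p_{\min(\lceil\nu\rceil,N)}\le Ca^*\min(\nu,N)\;.
\end{equation}
Hence each dyadic annulus contributes $O(a^*)=o(H_N)$ to $I$. For fixed $n_0$ and $L$, the ranges
$\nu<n_0$ and $\nu>N/L$ also contribute $o(H_N)$ to $I$, and the same ranges of indices contribute
$o(H_N)$ to $H_N$.

Let $L$ be large and $n_0\le\nu\le N/L$. Then $\xi_n(x)=0$ for $n>L\nu$, and \eqref{eq:k} gives
\[
  \log\big(k(x)p_{\lfloor\nu\rfloor}\big)=\sum_{n\le\nu/L}\log\Big(1-\frac{v_n-\xi_n(x)}{1-v_n}\Big)
  +\sum_{\nu/L<n\le L\nu}\big(\xi_n(x)-v_n\ind{n\le\nu}\big)+O(L/\nu)\;.
\]
By \eqref{eq:geo3} and $v_n/r_n\le Cn^{-1+1/d}$, the first sum is $O(L^{-1/d})$. Since
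$\xi_n(x)=v_n\gamma((\nu v_n)^{-1/d}\theta)$ and $\gamma$ is Lipschitz, the second is a Riemann sum
for the integral \eqref{eq:rho} restricted to $[1/L,L]$. So
$k(x)p_{\lfloor\nu\rfloor}/\rho(\theta)$ is uniformly as close to $1$ as we wish if $L$, then $n_0$,
then the rank are taken large. Integrating in $\nu$ and $\theta$ gives $I\sim K_gH_N$. The bound on
the annuli then gives $\eps\to0$.
\end{proof}

\begin{theorem}
\label{thm:critical}
Assume that $nv_n\to1$ and $H_N\to\infty$. Then
\[
  \pr(T>N)\sim\frac2{K_gH_N}\;,
\]
and, given $T>N$, $2|U_N|/(K_gp_NH_N)$ converges in distribution to a standard exponential variable.
\end{theorem}

\begin{proof}
The families are moderate, so Lemma~\ref{lem:I} and Theorem~\ref{thm:main} apply.
\end{proof}

If $nv_n$ and $H_N$ are bounded, as happens when $nv_n\to c<1$, then the first inequality of
\eqref{eq:crude} shows that $I_N$ is bounded. In that case $\pr(T=\infty)\geq\inf_N1/I_N>0$, which is
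Billard's argument. It remains to consider limits $c>1$.

\subsection{Above the threshold}

Assume that $nv_n\to c\in(1,\infty]$. The smallest scales now dominate, and the uncovered set has a
local limit $Y$ under $\pr^0$. It is defined as follows.

If $c<\infty$, put $s_N=v_N^{1/d}$. Take a Poisson process on $\R^d\times[1,\infty)$ with intensity
$c\,d\,\lambda^{-d-1}\,\rmd z\,\rmd\lambda$, and let $Y$ be the complement of the union of those sets
$z+\lambda g$ which do not contain the origin.

If $c=\infty$, put $s_N=(\sum_{n\le N}v_n^{1-1/d})^{-1}$. Take a Poisson process on
$\mathbb{S}\times(0,\infty)$ with intensity $\sigma_{-g}(\rmd\theta)\,\rmd h$, and let $Y$ be the
intersection of the half-spaces $\{z:\langle z,\theta\rangle\le h\}$. Polytopes of this type govern the
constant in Janson's theorem \cite{janson}.

In both cases only finitely many of the removed sets meet a bounded region, so $Y$ almost surely
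contains a neighbourhood of the origin.

\begin{theorem}
\label{thm:super}
If $nv_n\to c\in(1,\infty]$, then $\vartheta_c=\E[1/|Y|]$ belongs to $(0,\infty)$ and
\[
  \pr(T>N)\sim\vartheta_c\,p_N\,s_N^{-d}\;.
\]
Given $T>N$, $s_N^{-d}|U_N|$ converges in distribution to the law of $|Y|$ weighted by
$1/(\vartheta_c|Y|)$. Moreover $I_N\pr(T>N)\to\vartheta_c\E[|Y|]$.
\end{theorem}

\begin{proof}
Let $Y_N=s_N^{-1}U_N\subset\R^d$ and $S_N=\sum_{n\le N}v_n/r_n$. Then $s_N\to0$,
$C^{-1}\le s_NS_N\le C$ and $r_NS_N\ge Nv_N$.

\paragraph{Step 1: local convergence.}
Let $F\subset\R^d$ be a finite set containing $0$, and put $f(t)=|tF-g|-1$. This function is
continuous and $0\le f(t)\le C_F\min(t,1)$. The dilation formula of Kiderlen and Rataj \cite{kiderlen}
states that, for a convex body $G$ and a finite set $F\ni0$,
\[
  \lim_{t\downarrow0}\frac{|G+tF|-|G|}t=\int_{\mathbb{S}}\max_{z\in F}\langle z,\theta\rangle\,\sigma_G(\rmd\theta)\;.
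\]
With $G$ the closure of $-g$, it gives the value of $f'(0)$. The definition of $Y$ then shows that
$\pr(F\subset Y)=e^{-\Lambda}$, where $\Lambda=c\int_0^1f(u^{1/d})\,\rmd u/u$ if $c<\infty$ and
$\Lambda=f'(0)$ if $c=\infty$. For large $N$,
\[
  \pr^0(F\subset Y_N)=\prod_{n\le N}\Big(1-\frac{w_n}{1-v_n}\Big)\;,\qquad
  w_n=v_nf(s_Nv_n^{-1/d})\le C_Fs_Nv_n^{1-1/d}\;.
\]
We claim that $\sum w_n\to\Lambda$. If $c<\infty$, the terms $n\le\delta N$ contribute
$O(\delta^{1/d})$ and the others form a Riemann sum. If $c=\infty$, then
$s_Nv_n^{-1/d}\le1/(Nv_N)\to0$, so $\sum w_n=f'(0)+o(1)$ by the choice of $s_N$. Since also
$\max_nw_n\to0$ and $v_n\to0$, we get $\pr^0(F\subset Y_N)\to\pr(F\subset Y)$. Integrating over $F$
shows that, for each $L$, the moments of the bounded variable $|Y_N\cap B(0,L)|$ under $\pr^0$
converge to those of $|Y\cap B(0,L)|$.

\paragraph{Step 2: distant points.}
We show that
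\begin{equation}
\label{eq:far}
  \lim_{L\to\infty}\limsup_{N\to\infty}\E^0\big[|Y_N\setminus B(0,L)|\big]=0\;.
\end{equation}
By \eqref{eq:geo1}, $\pr^0(x\in U_N)\le e^{-\Psi(|x|)}$, where
$\Psi(t)=\sum_{n\le N}v_n\min(1,t/r_n)$.

Let $c<\infty$ and fix $c'\in(1,c)$. All indices $n>Ct^{-d}$ satisfy $r_n\le t$, so
$\Psi(t)\ge c'\log(Nt^d)-C$ for $t\le\sqrt d$. Thus $\pr^0(z\in Y_N)\le C|z|^{-dc'}$, which gives
\eqref{eq:far}.

Let $c=\infty$. For $t\le r_N$ we have $\Psi(t)=tS_N$, so $\pr^0(z\in Y_N)\le e^{-|z|/C}$ when
$s_N|z|\le r_N$. For $t\ge r_N$, let $n(t)<N$ be the number of indices with $r_n>t$. The right
derivative of $\Psi$ satisfies
\[
  t\Psi'(t)=\sum_{n\le n(t)}\frac{tv_n}{r_n}\ge C^{-1}n(t)t^d\ge C^{-1}n(t)v_{n(t)+1}\;.
\]
Hence $t\Psi'(t)\ge d+1$ on $[r_N,t_0]$, for some $t_0>0$ which does not depend on $N$. It follows
that $e^{-\Psi(t)}\le Ce^{-r_NS_N}(r_N/t)^{d+1}$ for $r_N\le t\le\sqrt d$. The points with
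$s_N|z|>r_N$ therefore contribute at most $C(r_NS_N)^de^{-r_NS_N}$, which tends to zero. This proves
\eqref{eq:far}.

\paragraph{Step 3: the change of measure.}
By Steps 1 and 2, $\E[|Y|]<\infty$, and $|Y_N|$ under $\pr^0$ converges to $|Y|$ in distribution and
in expectation. By \eqref{eq:tilt}, for all but countably many $z>0$,
\[
  \frac{s_N^d}{p_N}\,\pr(|Y_N|>z)=\E^0\Big[\frac{\ind{|Y_N|>z}}{|Y_N|}\Big]
  \to\E\Big[\frac{\ind{|Y|>z}}{|Y|}\Big]\;.
\]
For large $N$ we have $r_NS_N\ge1$, so Lemma~\ref{lem:holes} gives, for small $z$,
\[
  \limsup_{N\to\infty}\frac{s_N^d}{p_N}\,\pr(U_N\ne\emptyset,\,|Y_N|\le z)\le Cz^{1/(2d)}\;.
\]
Together these show that $s_N^dp_N^{-1}\pr(T>N)$ is bounded, hence that $\vartheta_c<\infty$. Letting
$z\to0$ gives the equivalent of $\pr(T>N)$, and then the conditional limit law. The last claim holds
because $I_N=\E^0[Q_N]=s_N^d\,\E^0[|Y_N|]/p_N$.
\end{proof}

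\section{Examples}
\label{sec:examples}

\subsection{The critical window}

Let $g_n=v_n^{1/d}g$ with $v_n=c/(n+\mu)$. Here $\mu$ is fixed, and so large that $r_1\le1/4$ for the
values of $c$ considered.

\begin{corollary}
\label{cor:window}
As $c\to1$ and $N\to\infty$ in any manner,
\[
  \pr(T>N)\sim\frac{2\mu}{K_g}\,\frac{c-1}{N^{c-1}-1}\;,
\]
where the last fraction is read as $1/\log N$ when $c=1$. In particular,
\[
  \pr(T=\infty)\sim\frac{2\mu}{K_g}(1-c)\quad\text{as }c\uparrow1\;,\qquad
  \vartheta_c\sim\frac2{K_g}(c-1)\quad\text{as }c\downarrow1\;.
\]
\end{corollary}

\begin{proof}
Uniformly for $c$ near $1$, $p_n=\mu_cn^{-c}(1+O(1/n))$, where
$\mu_c=\Gamma(\mu+1)/\Gamma(\mu+1-c)\to\mu$. Hence $H_N\sim\mu^{-1}\int_1^Nu^{c-2}\,\rmd u\to\infty$,
and the first claim follows from Lemma~\ref{lem:I} and Theorem~\ref{thm:main}. For the other two, let
$N\to\infty$ first. When $c>1$, Theorem~\ref{thm:super} gives
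$N^{c-1}\pr(T>N)\to\vartheta_c\mu_c/c$.
\end{proof}

\subsection{Balls}

Take a uniform point in a ball of radius $1$ and a fixed direction. The chord through the point in
that direction has length $2\sqrt w$, where $w$ has the beta law with parameters $3/2$ and $(d-1)/2$,
and $w=1$ if $d=1$. The point is uniform on this chord. With $\psi=\Gamma'/\Gamma$, it follows that
when $g$ is a ball
\[
  K_g=\Big(\frac2e\Big)^d\exp\Big(\frac d2\big(\psi(3/2)-\psi(d/2+1)\big)\Big)\;.
\]
This equals $2/e$, $1/e$ and $8/e^4$ for $d=1,2,3$. For arcs, discs and three-dimensional balls of
volumes $1/(n+\mu)$, we therefore have respectively
\[
  \pr(T>N)\sim\frac{e\mu}{\log N}\;,\qquad\pr(T>N)\sim\frac{2e\mu}{\log N}\;,\qquad
  \pr(T>N)\sim\frac{e^4\mu}{4\log N}\;.
\]

\subsection{Cubes}

Let $g$ be the unit cube and let $nv_n\to\infty$. Then $Y$ is a box whose $2d$ faces are at
independent standard exponential distances from the origin. Hence $\vartheta_\infty=1$ and
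$\E[|Y|]=2^d$, and Theorem~\ref{thm:super} gives
\[
  \pr(T>N)\sim p_N\Big(\sum_{n\le N}v_n^{1-1/d}\Big)^d\;,\qquad I_N\pr(T>N)\to2^d\;.
\]
The families are moderate if, for instance, $v_n\sim n^{-1}\log n$. So the hypothesis $\eps\to0$
cannot be removed from Theorem~\ref{thm:main} when $d\ge2$.

\appendix
\section{A lemma on small holes}
\label{app:holes}

The family in this appendix need not be moderate, and the constants depend only on $d$ and $\beta$.

\begin{lemma}
\label{lem:holes}
Let $S=\sum_{n\le N}v_n/r_n$ and assume that $r_NS\ge1$. Then, for $0<\eta<1$,
\[
  \pr\big(U\ne\emptyset,\ |U|<C^{-1}\eta^{2d}S^{-d}\big)\le CpS^d(\eta+S^{-1})\;.
\]
\end{lemma}

\begin{proof}
The boundary of the cube $[-1/2,1/2]^d$ is covered by $CS^{d-1}$ sets of diameter $1/S$. By
\eqref{eq:geo3}, each of them meets $U$ with probability at most $Cp$. We may therefore restrict
attention to the event that $U$ is a non-empty compact subset of the open cube.

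Let $x$ be a point of $U$ of maximal norm. Suppose that it lies on fewer than $d$ of the boundaries
$\partial A_n$. Choose a supporting hyperplane at $x$ for each of these sets. The intersection of the
hyperplanes contains a line through $x$, and the points of this line near $x$ are in $U$. This
contradicts maximality. So there exists a corner, by which we mean a point $x\in U$ together with
indices $n_1<\dots<n_d$ such that $x\in\partial A_{n_1}\cap\dots\cap\partial A_{n_d}$.

For fixed indices, consider the Lipschitz map $(x,z_1,\dots,z_d)\mapsto(x-z_1,\dots,x-z_d)$ from
$\T\times\prod_i\partial g_{n_i}$ to the product of $d$ copies of $\T$. Both spaces have dimension
$d^2$. The Jacobian is almost everywhere $|\det\mathsf{N}|$, where the rows of $\mathsf{N}$ are the
outer unit normals $\theta_1,\dots,\theta_d$ at $z_1,\dots,z_d$. By the area formula, almost surely
the normals are unique at every point of $\bigcap_i\partial A_{n_i}$, and for measurable $\phi\ge0$
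\[
  \E\Big[\sum_{x\in\bigcap_i\partial A_{n_i}}\phi(\mathsf{N})\Big]
  =\int\phi(\mathsf{N})\,|\det\mathsf{N}|\prod_{i=1}^d\sigma_{g_{n_i}}(\rmd\theta_i)\;.
\]
Call a corner bad if $|\det\mathsf{N}|<\eta$, or if $B(x,\eta/S)$ meets a set $A_n$ with
$n\notin\{n_1,\dots,n_d\}$. These other sets are independent of $A_{n_1},\dots,A_{n_d}$, and they
leave a given point $x$ uncovered with probability at most $Cp$. Given that they do, one of them meets
$B(x,\eta/S)$ with probability at most $C\eta$, by \eqref{eq:geo2} and $r_NS\ge1$. The sum of the
surface areas of the sets is at most $bS$, and $|\det\mathsf{N}|\le1$. So the expected number of bad
corners is at most $CpS^d\eta$.

At a corner which is not bad, convexity shows that $U$ contains every point $x+z$ with $|z|<\eta/S$
and $\mathsf{N}z\in[0,\infty)^d$. Since $\|\mathsf{N}^{-1}\|\le C/\eta$, it contains
$x+\mathsf{N}^{-1}[0,\eta^2/(CS)]^d$, whose volume is at least $C^{-1}\eta^{2d}S^{-d}$.
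\end{proof}

\end{document}
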